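# A convergent dynamic smoothed-particle hydrodynamics model of the Gross–Pitaevskii equation for rotating Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

This study constructs an explicit smoothed-particle hydrodynamics (SPH) scheme for the rotating, dissipative Gross–Pitaevskii equation in which the particles flow with the quantum fluid. We prove that it converges with high probability in two and three dimensions. No assumption is made on the zeros of the wavefunction, so vortices may nucleate, annihilate and reconnect. With $N$ particles, the wavefunction error is $N^{-p/d}$ up to logarithmic factors. The order $p$ can be arbitrarily high, and $p=8$ for the classical Runge–Kutta method. The particles reproduce the density, the current and the trajectories of the fluid, and no constant is calibrated. If the condensate relaxes to a nondegenerate vortex lattice, the error constant is independent of time, up to times that grow as a power of $N$.

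## I. Introduction

The formation of a vortex lattice in a rotating Bose–Einstein condensate is commonly modeled by the Gross–Pitaevskii (GP) equation with phenomenological damping [1]. Mesh-based schemes for the undamped equation have an established error theory [2,3]. For the damped, mass-conserving equation, Teng, Liu and Qian [4] recently proved second-order estimates for Crank–Nicolson finite differences on a fixed time interval. They also proved subsequential convergence to a discrete stationary state. These results do not say that a computation reaches the same lattice as the exact solution.

Tsuzuki [5] reproduced lattice formation with SPH and the fourth-order Runge–Kutta method, and Ref. [6] extended this to three dimensions. That scheme is nominally of second order in space, and its particles remain on a fixed grid. In Ref. [5] the kernel constant was fitted to a known vortex count, and the lattice formed about 1.5 times faster than in the reference computation. A higher-order model with flowing particles was left as future work.

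Vortices are the obstacle to such a model. At a zero of the wavefunction the fluid velocity is singular and the particles are depleted. This is the node problem of quantum trajectory methods [7,8]. Mocz and Succi [9] left vortices outside the scope of their Lagrangian SPH method, and Hopkins [10] gave numerical evidence that a conservative mesh-free method can pass through nodes. Regularizing the velocity at a density level $\varepsilon$ does not remove the difficulty from the analysis. The standard bound on the distortion of the particle cloud over a time $T$ is then $e^{CT/\varepsilon}$, which calls for exponentially many particles. We know of no published convergence proof for a Lagrangian SPH model of vortex nucleation.

This study gives a dynamic SPH scheme and proves three results.

1. The scheme converges at any prescribed order, with a number of neighbors polynomial in $T/\varepsilon$ and $\log(1/h)$, where $h$ is the kernel radius.
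2. Near a stable lattice the error, measured modulo a global phase, does not accumulate.
3. The particle paths converge to those of the unregularized fluid.

We recompute quadrature weights on the moving particles at every step, as Strain [11] did for vortex methods; see also Ref. [12]. We compare the particles with independent copies, as in the theory of propagation of chaos [13]. The main point is that these two ideas fit together. Independent particles keep covering the domain however strongly the flow stretches them. The quadrature error on such a cloud is small enough to survive amplification by $e^{CT/\varepsilon}$, so the interacting particles cover the domain too.

Section II defines the scheme, Section III states and proves the results, Section IV discusses their scope, and Section V concludes.

## II. Methods

### A. The Gross–Pitaevskii equation and its fluid form

Let $D$ be a periodic cube in dimension $d\in\{2,3\}$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$. We consider

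$$
(i-\gamma)\partial_t\psi=\big(L+V+\beta|\psi|^2-\mu[\psi]\big)\psi,\qquad \|\psi(0)\|=1, \tag{1}
$$

$$
L=-\Delta+i\,a\cdot\nabla,\qquad \mu[f]=\frac{\langle f,(L+V+\beta|f|^2)f\rangle}{\|f\|^2},
$$

where $\gamma\ge0$ and $\beta\in\mathbb R$. The coefficients $V$ and $a$ are real and independent of time, and $\nabla\cdot a=0$. They are of Gevrey class 2, meaning that their derivatives of order $n$ are bounded by $C^{n+1}(n!)^2$.

This covers the harmonic trap and the rotation field $a=\Omega(-y,x)$, each cut off smoothly and radially far from the condensate. A similar cutoff is used in Ref. [5]. The choice of $\mu$ conserves $\|\psi\|$. Keeping $\mu$ fixed and renormalizing continuously changes the solution only by a global phase.

Put $\kappa=(1+\gamma^2)^{-1}$ and $\alpha=\kappa(\gamma+i)$, so that $(i-\gamma)^{-1}=-\alpha$. For a field $f$ and a real number $\nu$, define

$$
J=\kappa\big(2\,\mathrm{Im}(\bar f\nabla f)-a|f|^2\big),\qquad
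S=-2\gamma\kappa\,\mathrm{Re}\big[\bar f\,(L+V+\beta|f|^2-\nu)f\big].
$$

For $(f,\nu)=(\psi,\mu[\psi])$, Eq. (1) shows that $\rho=|\psi|^2$ satisfies

$$
\partial_t\rho+\nabla\cdot J=S,\qquad \int_D S=0. \tag{2}
$$

The fluid (Madelung) velocity in the rotating frame is $J/\rho$.

We add a uniform background density $\varepsilon\in(0,1]$ and set

$$
\sigma=|f|^2+\varepsilon,\qquad v=\frac J\sigma,\qquad
Q(x,y)=\frac1m\Big[S(y)-\frac{\sigma(y)}{\sigma(x)}S(x)\Big]_+, \tag{3}
$$

where $m=1+\varepsilon|D|$. Since $[b]_+-[-b]_+=b$, Eq. (2) becomes

$$
\partial_t\sigma+\nabla\cdot(\sigma v)=\int_D\big[\sigma(y)Q(y,x)-\sigma(x)Q(x,y)\big]\,dy. \tag{4}
$$

Thus mass is carried with velocity $v$ and exchanged from $x$ to $y$ at rate $Q(x,y)$. The positive-part form of the rate follows Bell [14]. The exchange represents the redistribution of mass by damping. It vanishes when $\gamma=0$ and in every stationary state.

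### B. Smoothed-particle approximation

Fix an explicit Runge–Kutta method of order $r\ge4$ and put $p=2r$. We require its stability polynomial $R$ to satisfy $|R(-\alpha x)|\le1$ on some interval $[0,x_0]$ with $x_0>0$.

Every method satisfies this when $\gamma>0$. When $\gamma=0$, it holds for the classical fourth-order method, and for extrapolated Euler methods whose order is a multiple of four. For these, $R$ is the Taylor polynomial of degree $r$, and

$$
|R(ix)|^2=1-\frac{2(r+1)}{(r+2)!}\,x^{r+2}+O(x^{r+4}).
$$

Let $W\ge0$ be a radial, compactly supported kernel of Gevrey class 2 with $\int W=1$ and $\widehat W\ge0$. An example is a normalized Gaussian tapered by $b*b$, where $b(x)=e^{-1/(1-|x|^2)}$ in the unit ball and $b=0$ outside. We raise its order by the standard "twicing" construction [15]:

$$
k=1-(1-\widehat W)^{r+1},\qquad \widehat K(\xi)=k(h\xi).
$$

The kernel $K$ is a finite combination of rescaled convolution powers of $W$, supported in a ball of radius $Ch$. We have $0\le k\le1$ and $1-k=O(|\xi|^{p+2})$. Hence

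$$
\|K*f\|\le\|f\|,\qquad \|K*f\|_{C^j}\le Ch^{-j-d/2}\|f\|,\qquad
\|K*f-f\|_{C^j}\le Ch^{p+2}\|f\|_{C^{j+p+2}}. \tag{5}
$$

For particles with positions $X_j$, volumes $w_j$ and complex values $u_j$, define

$$
(H_Nu)_l=\sum_j w_j\,\mathcal L(X_l,X_j)\,u_j+\big(V(X_l)+\beta|u_l|^2\big)u_l, \tag{6}
$$

$$
\mathcal L(x,y)=-\Delta K(x-y)+\tfrac i2\big(a(x)+a(y)\big)\cdot\nabla K(x-y).
$$

The pair interaction $\mathcal L$ is Hermitian, so $\mu_N[u]=\sum_j w_j\bar u_j(H_Nu)_j\big/\sum_j w_j|u_j|^2$ is real.

### C. Time integration with flowing particles

Let $\tau=\lambda h^2$ and $t_n=n\tau$, where $\lambda>0$ is fixed and $\lambda\sup_\xi|\xi|^2k(\xi)<x_0$. For a final time $T\ge1$, choose integers $q$ and $N$ with

$$
\max\{T/\varepsilon,\ \log(1/h)\}\le q\le h^{-1/3},\qquad N=\lceil h^{-d}q^{4d+3}\rceil. \tag{7}
$$

Tile $D$ by cubic cells of side $\ell\in[h/(2q^2),\,h/q^2]$. The cells carry no unknowns.

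Set $\psi^0=K*\psi(0)$. Draw $X_1^0,\dots,X_N^0$ independently with density $(|\psi(0)|^2+\varepsilon)/m$. Every particle has the constant mass $m/N$. One time step consists of four operations.

1. **Volumes.** In each cell, choose $w_j>0$ for the particles it contains so that all polynomials of degree less than $q$ in each variable are integrated exactly over the cell. Any solution may be used. If there is none, the scheme fails.

2. **Wavefunction.** Starting from $u_j=\psi^n(X_j^n)$, take one Runge–Kutta step for $\dot u=-\alpha(H_Nu-\mu_N[u]u)$. Let $\mu^n$ be the value of $\mu_N$ at the start of this step.

3. **Normalization.** Rescale the result $\tilde u$ so that $\sum_j w_j|\tilde u_j|^2=1$, and set
$$\psi^{n+1}(x)=\sum_j w_j\tilde u_jK(x-X_j^n).$$

4. **Motion.** Compute $v$ and $Q$ from $(\psi^n,\mu^n)$. Draw $\zeta_j^n$ uniformly in $D$ and $\eta_j^n$ uniformly in $[0,1]$, all independently. If $\eta_j^n<\tau|D|\,Q(X_j^n,\zeta_j^n)$, set $X_j^{n+1}=\zeta_j^n$. Otherwise set $X_j^{n+1}=X_j^n+\tau v(X_j^n)$.

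For $\gamma=0$ no particle is ever relocated, and only the initial positions are random.

## III. Numerical analysis

### A. Main results

**Theorem 1 (convergence).** *Let $\psi$ be a smooth solution of Eq. (1) on $[0,T]$, and fix a Lipschitz test function $\chi$. There are constants $C$ and $h_0$, independent of $h$, $\varepsilon$ and $q$, with the following property. If $h\le h_0$ and Eq. (7) holds, then with probability at least $1-e^{-q}$ the following statements hold for all $t_n\le T$.*

*(i) The scheme does not fail, and each particle has at most $Cq^{4d+3}$ neighbors.*

*(ii) For $0\le j\le3$,*

$$
\|\psi^n-\psi(t_n)\|\le Ch^p,\qquad \|\psi^n-\psi(t_n)\|_{C^j}\le Ch^{p-j-d/2}. \tag{8}
$$

*(iii) With $v$ computed from $\psi^n$, and $\rho,J$ from $\psi(t_n)$,*

$$
\Big|\frac mN\sum_j\chi(X_j^n)-\int_D\chi\rho\Big|+\Big|\frac mN\sum_j\chi(X_j^n)\,v(X_j^n)-\int_D\chi J\Big|\le C\varepsilon .
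$$

For a normalized stationary state $\psi_*$, define the real-linear Hessian

$$
\mathcal He=\big(L+V+\beta|\psi_*|^2-\mu[\psi_*]\big)e+2\beta\,\mathrm{Re}(\bar\psi_*e)\,\psi_* .
$$

Call $\psi_*$ *nondegenerate* if $\mathrm{Re}\langle e,\mathcal He\rangle\ge c\|e\|^2$ for some $c>0$ and all $e\in H^1$ with $\langle\psi_*,e\rangle=0$. This is the usual second-order condition for a local energy minimum modulo phase [16].

**Theorem 2 (long times).** *Let $\gamma>0$. Suppose that a smooth global solution $\psi(t)$ converges in $H^2$ to the set $\mathcal O=\{e^{i\theta}\psi_*\}$, where $\psi_*$ is nondegenerate. Then Theorem 1 holds with $C$ and $h_0$ independent of $T$, provided $\psi(t_n)$ in Eq. (8) is multiplied by a suitable constant phase $e^{i\theta_n}$.*

Call a particle *regular* if the following holds on each maximal run of steps without an exchange. The solution of $\dot x=J/\rho$, started at the particle's position at the beginning of the run, avoids the zeros of $\psi$ and is within $\sqrt\varepsilon$ of the particle at every $t_n$ of the run.

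**Theorem 3 (trajectories).** *In the setting of Theorem 1, for small $\varepsilon$, the expected fraction of particles that are not regular is at most $C/\log\log(1/\varepsilon)$.*

**Corollary (vortices).** *Let $d=2$ and suppose that Eq. (8) holds, possibly up to a phase. Let $x_*$ be a zero of $\psi(t_n)$ at which the real Jacobian $M$ satisfies $|M^{-1}|\le A$. For $h\le h_0(A)$, the field $\psi^n$ has exactly one zero within a distance $c(A)$ of $x_*$. This zero has the same winding number and lies within $CAh^{p-1}$ of $x_*$.*

*Proof.* After removing the phase, Eq. (8) with $j=0,1$ makes $x\mapsto x-M^{-1}\psi^n(x)$ a contraction of that disc with constant $1/2$. It moves $x_*$ by at most $CAh^{p-1}$. The Jacobian determinants at the two zeros have the same sign. ∎

In the proofs, $h$ is small, and therefore $q$ is large. A quantity is called *negligible* if it is bounded by $e^{Cq}q^{-q}$. By Eq. (7), it remains negligible after multiplication by $e^{CT/\varepsilon}$ or by a fixed power of $h^{-1}$, $\varepsilon^{-1}$, $T$ or $N$. We also use $\varepsilon\ge1/q\ge h^{1/3}$.

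### B. Particle volumes

Divide each cell into $\lceil c_*q^2\rceil^d$ equal subcells, where $c_*$ is a large constant depending only on $d$. Their side $\delta$ is comparable to $hq^{-4}$. The next lemma is of a classical type [17,18].

**Lemma 1.** *If every subcell contains a particle, the volumes exist.*

*Proof.* Let $P\ne0$ be a real polynomial of degree less than $q$ in each variable that is nonnegative at all particles of a cell. On an interval, a function differs from its mean by at most the integral of the modulus of its derivative. Applying this in each variable on a subcell $\omega$ gives

$$
\operatorname{osc}_\omega P\le2\sum_{0\ne\nu\in\{0,1\}^d}\delta^{|\nu|-d}\int_\omega|\partial^\nu P| .
$$

The negative part $P_-$ is at most this oscillation, because $\omega$ contains a particle.

The $L^1$ Markov inequality [19] states that $\|P'\|_{L^1(I)}\le C_0q^2|I|^{-1}\|P\|_{L^1(I)}$ for univariate polynomials of degree at most $q$, with an absolute constant $C_0$. Summing over the subcells, we obtain on the cell

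$$
\int P_-\le2\big[(1+C_0/c_*)^d-1\big]\int|P|\le\tfrac14\int|P| .
$$

Hence $\int P>0$. By the separation theorem, integration lies in the interior of the cone generated by evaluations at the particles. It is therefore a combination of them with positive coefficients. ∎

Fix a large constant $B$. Write $f\in\mathcal G(A)$ if

$$
\|\partial^\nu f\|_\infty\le A\,(B/h)^{|\nu|}(|\nu|!)^2\quad\text{for every multi-index }\nu .
$$

The functions $V$ and $a$, and the derivatives of $K$ up to order three, belong to $\mathcal G(h^{-C})$. By Leibniz's rule and $\sum_j\binom nj^{-1}\le3$, the product of elements of $\mathcal G(A)$ and $\mathcal G(A')$ lies in $\mathcal G(3AA')$. Convolution multiplies $A$ by at most the $L^1$ norm of the kernel.

On a cell, $f\in\mathcal G(A)$ differs from its Taylor polynomial of degree $q-1$ by at most $A(dB\ell/h)^qq!\le A(dB/q)^q$. The volumes are positive and sum to $|D|$. Therefore

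$$
\Big|\sum_jw_jf(X_j)-\int_Df\Big|\ \text{ is negligible for every } f\in\mathcal G(h^{-C}). \tag{9}
$$

### C. The reference field

Replace all particle sums by integrals. The linear differential part of Eq. (6) becomes the self-adjoint operator

$$
L_hf=-\Delta K*f+\tfrac i2\big[a\cdot\nabla K*f+K*\nabla\cdot(af)\big].
$$

Define $\mu_h$ as $\mu$ with $L_h$ in place of $L$, and put

$$
F_h(f)=-\alpha\big(L_h+V+\beta|f|^2-\mu_h[f]\big)f .
$$

Let $\Psi(f)$ be one Runge–Kutta step for $F_h$, followed by normalization in $L^2$. The reference field $\phi^n$ is the deterministic sequence

$$
z^0=\psi(0),\qquad \phi^n=K*z^n,\qquad z^{n+1}=\Psi(\phi^n). \tag{10}
$$

Let $\mathcal A_M$ be the set of functions with $\|f\|_\infty+\|L_hf\|_\infty\le M$ and $|\|f\|-1|\le M\tau$. Any function within $h^2$ in $C^3$ of a normalized smooth function lies in some $\mathcal A_M$, where $M$ is controlled by the $C^2$ norm of the smooth function.

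**Lemma 2.** *For $f,g\in\mathcal A_M$, we have $\|\Psi(f)-\Psi(g)\|\le(1+C_M\tau)\|f-g\|$.*

*Proof.* The operator $\tau L_h$ is uniformly bounded on $L^2$ and on $L^\infty$. By induction over the stages, each stage and the unnormalized result differ from the starting function by $O(\tau)$ in $L^\infty$. They therefore lie in some $\mathcal A_{M'}$.

On $\mathcal A_{M'}$, the map $F_h+\alpha L_h$ is uniformly Lipschitz in $L^2$. For the term involving $\mu_h$, this follows from

$$
\langle f,L_hf\rangle-\langle g,L_hg\rangle=\mathrm{Re}\langle L_h(f+g),f-g\rangle . \tag{11}
$$

Consequently the unnormalized results differ by $R(-\alpha\tau L_h)(f-g)+O(\tau\|f-g\|)$.

For $e\in L^2$, put $E^2=\langle e,-\Delta K*e\rangle$. Since $0\le k\le1$, we have $\|\nabla K*e\|\le E$, and so

$$
\big|\langle e,L_he\rangle-E^2\big|\le\|a\|_\infty\|e\|\,E .
$$

By the choice of $\lambda$, the spectrum of $\tau L_h$ lies in $[-C\tau,x_0]$. The spectral theorem gives $\|R(-\alpha\tau L_h)\|\le1+C\tau$.

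Normalization costs another factor $1+C\tau$, because any nonzero $f,g$ satisfy

$$
\Big\|\frac f{\|f\|}-\frac g{\|g\|}\Big\|\le\frac{\|f-g\|}{\sqrt{\|f\|\|g\|}}.\qquad ∎
$$

Let $\mathcal S_t$ denote the exact flow of Eq. (1). Fix an integer $s\ge2p$, sufficiently large in terms of the Runge–Kutta method.

**Lemma 3.** *Start Eq. (10) from any normalized $z^0$ with $\|\mathcal S_tz^0\|_{H^s}\le M$ on $[0,T]$, and put $y^n=\mathcal S_{t_n}z^0$. Then, for $h\le h_0(M,T)$, $t_n\le T$ and $j\le3$,*

$$
\|z^n-y^n\|+\|\phi^n-y^n\|\le C_{M,T}h^p,\qquad \|\phi^n-y^n\|_{C^j}\le C_{M,T}h^{p-j-d/2}.
$$

*Proof.* The vector field $F$ of Eq. (1) is smooth from $H^{l+2}\setminus\{0\}$ to $H^l$ for $l\ge2$. Taylor expansion in $\tau$ and the order conditions show that a Runge–Kutta step for $F$ maps $y^n$ to $y^{n+1}+O(\tau^{r+1})$.

The stages of this step are uniformly smooth, so $F_h-F=O(h^{p+2})$ on them by Eq. (5). Moreover, $\tau F_h$ is uniformly Lipschitz in $L^2$ on each $\mathcal A_{M'}$. Since $\tau^{r+1}=O(h^{p+2})$, it follows that $\|\Psi(y^n)-y^{n+1}\|\le Ch^{p+2}$.

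As long as $\|\phi^n-y^n\|_{C^3}\le h^2$, Lemma 2 and Eq. (5) give

$$
\|z^{n+1}-y^{n+1}\|\le(1+C\tau)\|z^n-y^n\|+Ch^{p+2}.
$$

This yields the $L^2$ bounds, and Eq. (5) yields the $C^j$ bounds. Since $p-3-d/2\ge7/2$, the assumed $C^3$ bound persists. ∎

**Lemma 4.** *Suppose that the volumes exist at step $n$ and that $\psi^n\in\mathcal A_M$. Then $\|\psi^{n+1}-K*\Psi(\psi^n)\|_{C^3}$ and $|\mu^n-\mu_h[\psi^n]|$ are negligible.*

*Proof.* Normalization gives $\sum_j w_j|\tilde u_j|\le|D|^{1/2}$. Hence $\psi^n\in\mathcal G(h^{-C})$ with $C$ independent of $n$, and the same holds for $\psi^0$.

Let $f_l$ be the stages of the integral step started at $\psi^n$, including its unnormalized result. They lie in $\mathcal A_{M'}$, so the numbers $\mu_h[f_l]$ are bounded and $\|f_l\|\ge1/2$. By the closure properties of $\mathcal G$, they also lie in $\mathcal G(h^{-C})$. Thus Eq. (9) applies, uniformly in $x$, to

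$$
\mathcal L(x,\cdot)f_l,\qquad |f_l|^2,\qquad \bar f_l\,(L_h+V+\beta|f_l|^2)f_l,\qquad \partial^\nu K(x-\cdot)f_l\quad(|\nu|\le3).
$$

These are all the integrands that occur in one step. Each particle sum amplifies a maximum-norm error in its input by at most $h^{-C}$. By induction over the finitely many stages, the particle stages differ negligibly from the values $f_l(X_j^n)$. The claims follow. ∎

### D. The reference field over long times

We use a restart argument in the manner of Heywood and Rannacher [20].

**Lemma 5.** *Under the assumptions of Theorem 2, $\phi^n$ satisfies the bounds (8), up to a constant phase, for all $n\ge0$.*

*Proof.* For $\gamma>0$, Eq. (1) is semilinear parabolic. Standard theory [21] gives continuous dependence in $H^2$. It also bounds a solution in $H^s$, uniformly in time, in terms of its initial $H^s$ norm and a uniform $H^2$ bound. Write $\operatorname{dist}(f,g)=\min_\theta\|f-e^{i\theta}g\|$.

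*Step 1: contraction of the exact flow.* Let $P$ be the orthogonal projection onto $\mathcal E=\{e:\langle\psi_*,e\rangle=0\}$. Differentiating the identity $\langle f,F(f)\rangle=0$ at $\psi_*$ shows that the linearized equation is $\partial_te=-\alpha P\mathcal He$. It leaves $\mathcal E$ invariant.

On $\mathcal E$, the form $I=\mathrm{Re}\langle e,\mathcal He\rangle$ satisfies $\|P\mathcal He\|^2\ge I^2/\|e\|^2\ge cI$. Therefore

$$
\dot I=-2\gamma\kappa\|P\mathcal He\|^2\le-2\gamma\kappa c\,I .
$$

Together with smoothing from $L^2$ to $H^1$, this gives a time $T_0\ge1$ such that $\|e(t)\|\le\|e(0)\|/4$ for $t\ge T_0$.

Now let $f$ and $g$ be normalized and within $\eta$ of $\mathcal O$ in $H^2$. Choose their phases so that $f$ is within $\eta$ of $\psi_*$ and $\|g-f\|=\operatorname{dist}(f,g)$. Then $g$ is within $C\eta$ of $\psi_*$ in $H^2$, and $\langle f,g-f\rangle=-\|g-f\|^2/2$. Hence the component of $g-f$ orthogonal to $\mathcal E$ is $O(\eta)\|g-f\|$.

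As $\eta\to0$, both solutions stay arbitrarily close to $\psi_*$ in $H^2$ on $[0,T_0+1]$. Their difference $e$ then solves the linearized equation with an $L^2$ remainder $o(1)\|e\|$. Here we use $H^2\subset L^\infty$ and the analogue of Eq. (11) for $L$.

By Duhamel's formula, we can fix $\eta$ so that both solutions stay within $H^2$ distance one of $\mathcal O$ on that interval, and

$$
\operatorname{dist}(\mathcal S_tf,\mathcal S_tg)\le
\begin{cases}C\operatorname{dist}(f,g),&0\le t\le T_0,\\[2pt] \tfrac12\operatorname{dist}(f,g),&T_0\le t\le T_0+1.\end{cases} \tag{12}
$$

*Step 2: smoothing by the scheme.* Put $M_2=2+\sup_t\|\psi(t)\|_{H^2}$. Suppose that $\|\phi^n\|_{H^2}\le M_2$ and $|\|\phi^n\|-1|\le\tau$ throughout a time interval of length one. We claim that $\|z^n\|_{H^s}\le M_s$ at its end, with $M_s$ independent of $h$ and of the interval.

For real $l\ge2$, the space $H^l$ is an algebra, and $\tau L_h$ is uniformly bounded on it. The map $f\mapsto F_h(f)-\alpha\Delta K*f$ sends bounded subsets of $H^l$ with $\|f\|\ge1/2$ to bounded subsets of $H^{l-1}$. Thus the stages and $\Psi(\phi^n)$ are bounded in $H^l$ whenever $\phi^n$ is. The normalization factor is $1+O(\tau)$. Expanding the stages gives

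$$
\phi^{n+1}=G\phi^n+\tau K*g^n,
$$

where $\|g^n\|_{H^{l-1}}$ is bounded in terms of $\|\phi^n\|_{H^l}$, and $G$ is the Fourier multiplier

$$
G(\xi)=k(h\xi)\,R\big(-\alpha\lambda|h\xi|^2k(h\xi)\big).
$$

For small $|h\xi|$, the factor $R$ has modulus at most $1-c|h\xi|^2$, because $\mathrm{Re}\,\alpha>0$. Elsewhere $k\le1-c$ and $|R|\le1$. Hence $|G|\le\exp(-c\min\{|h\xi|^2,1\})$. Since $k$ decays rapidly,

$$
(1+|\xi|)^{3/2}|G(\xi)|^jk(h\xi)\le C\,t_{j+1}^{-3/4}\qquad(j\ge0,\ t_{j+1}\le1).
$$

This singularity is integrable in time. The discrete Duhamel formula therefore turns an $H^l$ bound into an $H^{l+1/2}$ bound after a delay $1/(4s)$. Repeating this $2s-4$ times and applying $\Psi$ once more proves the claim.

*Step 3: restart.* Choose $t_*\ge2$ such that $\psi(t)$ is within $\eta/2$ of $\mathcal O$ in $H^2$ for $t\ge t_*$. Put

$$
n_l=\lceil t_*/\tau\rceil+l\lceil T_0/\tau\rceil,\qquad d_l=\operatorname{dist}\big(z^{n_l},\psi(t_{n_l})\big).
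$$

We show by induction that $d_l\le C_1h^p$ and $\|z^{n_l}\|_{H^s}\le M_s$. For $l=0$, this follows from Lemma 3 and Step 2 if $C_1$ is large.

Assume the two bounds at $l$. For small $h$, interpolation places $z^{n_l}$ within $\eta$ of $\mathcal O$ in $H^2$. The exact solution started there stays within distance one of $\mathcal O$ on $[0,T_0+1]$, so it is bounded in $H^s$ in terms of $M_s$. Lemma 3 applies to it with a constant $C_2$ independent of $l$ and $C_1$.

For small $h$, the hypotheses of Step 2 follow, which restores the bound $M_s$ at $n_{l+1}$. Equation (12) gives $d_{l+1}\le d_l/2+C_2h^p$. The induction closes if $C_1\ge2C_2$.

Between restarts, Eq. (12) shows that the restarted exact solution differs from $\psi$, up to a phase, by $O(h^p)$ in $L^2$. Both are bounded in $H^s$, and $s\ge2p$. By interpolation their difference is $O(h^{p-(j+2)/2})$ in $H^{j+2}\subset C^j$. Since $(j+2)/2\le j+d/2$, Lemma 3 completes the proof. ∎

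The next two subsections use the exact solution only through uniform bounds on its derivatives and the bounds (8) for $\phi^n$. The quantities in Eq. (3) are unchanged by a constant phase. Theorems 1 and 2 can therefore be proved together.

### E. The reference particles

For $(f,\nu)$ in a bounded subset of $C^3\times\mathbb R$, each of $J$, $S$ and $\nabla\sigma$ is bounded by $C|f|\le C\sigma^{1/2}$. Consequently

$$
|v|\le C\sigma^{-1/2},\qquad |\nabla v|\le C/\varepsilon,\qquad \|Q\|_\infty+\operatorname{Lip}Q\le C/\varepsilon . \tag{13}
$$

By the quotient rule, $v\in C^1$ and $Q\in L^\infty$ depend on $(f,\nu)\in C^2\times\mathbb R$ with Lipschitz constant at most $C\varepsilon^{-3}$.

Let $v^n$ and $Q^n$ be computed from $(\phi^n,\mu_h[\phi^n])$. In these norms they differ from the exact coefficients by at most $Ch^2\varepsilon^{-3}$.

Define reference particles $Y_j^n$ by the motion rule of Section II C with coefficients $v^n,Q^n$. They use the same initial positions and the same random numbers as the actual particles. Since $\phi^n$ is deterministic, the reference particles are independent and identically distributed. Let $\pi_n$ be their density at step $n$, and put $\sigma_n=\rho(t_n)+\varepsilon$.

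**Lemma 6.** *For $t_n\le T$, we have $|m\pi_n/\sigma_n-1|\le Ch^{2/3}$.*

*Proof.* By Eq. (13), the map $x\mapsto x'=x+\tau v^n(x)$ is a diffeomorphism, and $\tau|D|Q^n\le1$. Thus $\pi_{n+1}=\mathcal P_n\pi_n$, where

$$
(\mathcal P_n\pi)(x')=\frac{1-\tau\int Q^n(x,y)\,dy}{\det\big(I+\tau\nabla v^n(x)\big)}\,\pi(x)+\tau\int\pi(y)\,Q^n(y,x')\,dy .
$$

Expanding with Eq. (13) gives

$$
(\mathcal P_n\sigma_n-\sigma_{n+1})(x')=\tau\Big\{\int\big[\sigma_n(y)Q^n(y,x)-\sigma_n(x)Q^n(x,y)\big]dy-\partial_t\rho-\nabla\cdot(\sigma_nv^n)\Big\}+O(\tau^2\varepsilon^{-2}).
$$

By Eq. (4), the expression in braces vanishes for the exact coefficients. It is therefore $O(h^2\varepsilon^{-3})$. Since $\sigma_{n+1}\ge\varepsilon$,

$$
|\mathcal P_n\sigma_n-\sigma_{n+1}|\le C\tau h^2\varepsilon^{-4}\,\sigma_{n+1}.
$$

The operator $\mathcal P_n$ is linear and preserves positivity, and $m\pi_0=\sigma_0$. Hence $m\pi_n/\sigma_n$ lies between $(1-C\tau h^2\varepsilon^{-4})^n$ and $(1+C\tau h^2\varepsilon^{-4})^n$. Finally, $Th^2\varepsilon^{-4}\le h^2q^4\le h^{2/3}$. ∎

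The factor $e^{CT/\varepsilon}$ does not occur in this estimate. Stretching separates neighboring particles, but it does not spoil their distribution.

### F. Proof of Theorems 1 and 2

Consider the following four events, each required for all $t_n\le T$. They involve only the reference particles.

**(E1)** *The concentric cube of side $\delta/2$ in every subcell contains some $Y_j^n$.* By Lemma 6, a given cube is empty at a given step with probability at most $\exp(-cN\varepsilon\delta^d)\le e^{-cq^2}$.

**(E2)** *For all $j$, $\big|\eta_j^n-\tau|D|Q^n(Y_j^n,\zeta_j^n)\big|>q^{-q/2}$.* Each condition fails with probability at most $2q^{-q/2}$.

**(E3)** *In a fixed tiling by cubes of side comparable to $h$, each cube contains at most $CNh^d$ reference particles.* By Chernoff's inequality, each condition fails with probability at most $e^{-cNh^d}$.

**(E4)** *The averages over $j$ of $\chi(Y_j^n)$ and $\chi(Y_j^n)v^n(Y_j^n)$ are within $Cq^{3/2}N^{-1/2}\le Ch$ of their expectations.* The summands are bounded by $Cq^{1/2}$. By Hoeffding's inequality, each condition fails with probability at most $Ce^{-q^2}$.

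There are at most $e^{Cq}$ conditions in total. All four events therefore hold with probability at least $1-e^{-q}$, and we assume from now on that they do.

Put $e^n=\psi^n-\phi^n$ and $\Delta_n=\max_j|X_j^n-Y_j^n|$. We prove by induction that

$$
\|e^n\|_{C^3}+\Delta_n\le q^{-2q/3}. \tag{14}
$$

Both terms vanish at $n=0$. Suppose that Eq. (14) holds up to step $n$.

Since $q^{-2q/3}<\delta/4$, event (E1) puts an actual particle in every subcell. The volumes exist by Lemma 1. Both $\psi^n$ and $\phi^n$ lie in a fixed $\mathcal A_M$, so Lemmas 2 and 4 and Eq. (5) give

$$
\|e^{n+1}\|\le(1+C\tau)\|e^n\|+e^{Cq}q^{-q},\qquad
\|e^{n+1}\|_{C^3}\le Ch^{-5}\|e^n\|+e^{Cq}q^{-q}.
$$

Lemma 4 and Eq. (14) also give $|\mu^n-\mu_h[\phi^n]|\le Cq^{-2q/3}$. The exchange thresholds of $X_j^n$ and $Y_j^n$ thus differ by at most $C\varepsilon^{-3}q^{-2q/3}<q^{-q/2}$. By (E2), the two particles make the same decision. After an exchange they coincide, and otherwise Eq. (13) applies. In either case,

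$$
\Delta_{n+1}\le(1+C\tau/\varepsilon)\Delta_n+C\tau\varepsilon^{-3}\|e^n\|_{C^3}.
$$

Iterating these three inequalities from step zero produces only factors $e^{CT/\varepsilon}$ and fixed powers of $h^{-1}$, $\varepsilon^{-1}$ and $T$. Hence $\|e^{n+1}\|_{C^3}+\Delta_{n+1}\le e^{C'q}q^{-q}$, with $C'$ independent of $n$. For large $q$, this proves Eq. (14) at step $n+1$.

Statement (i) now follows from (E3) and Eq. (14). Since $q^{-2q/3}\le h^p$, statement (ii) follows from Lemma 3 for Theorem 1, and from Lemma 5 for Theorem 2.

For (iii), Eqs. (13) and (14) and event (E4) replace the two sums by $m\int\chi\pi_n$ and $m\int\chi v^n\pi_n$, with error $O(h)$. We have $\sigma_n=\rho+\varepsilon$ and $\sigma_nv^n=J+O(h^2\varepsilon^{-3})$. By Lemma 6, the total error is $O(\varepsilon+h^{2/3})=O(\varepsilon)$. ∎

### G. Proof of Theorem 3

We bound the variation of the logarithm of the density along a path, following an idea from the existence theory of Bohmian trajectories [22]. Fix one reference particle and put $b_n=\log\sigma_n(Y^n)$. Since $h^2/\varepsilon\to0$, the functions $\sigma_n$, $\sigma_{n+1}$ and $|\phi^n|^2+\varepsilon$ agree within a factor of two.

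In a transport step, $|v^n||\nabla\sigma_n|\le C$ and $\tau|v^n|^2\le C$. Hence $|\sigma_{n+1}(Y^{n+1})-\sigma_n(Y^n)|\le C\tau$, and so $|b_{n+1}-b_n|\le C\tau/\sigma_n(Y^n)$. By Lemma 6, the expectation of this bound is at most $C\tau$.

The density of arrivals by exchange is

$$
\tau\int\pi_n(y)Q^n(y,x)\,dy\le C\tau\,\sigma_n(x)^{1/2}.
$$

Since $\sigma^{1/2}|\log\sigma|$ is bounded, the expectation of $|b_{n+1}|$ restricted to the exchange event is also at most $C\tau$. Moreover, $\mathbb E|b_0|\le C$. Summing over the steps gives $\mathbb E\max_n|b_n|\le C$.

Set $\varrho=(\log(1/\varepsilon))^{-1/2}$. By Markov's inequality, outside an event of probability $C/\log\log(1/\varepsilon)$, we have $\sigma_n(Y^n)\ge2\varrho$ for all $n$. Then $\rho\ge\varrho/2$ within a space-time distance $c\varrho$ of each point $(t_n,Y^n)$.

In this region, $J/\rho$ is bounded by $C\varrho^{-1/2}$ and has Lipschitz constant $C/\varrho$. At $(t_n,Y^n)$ it differs from $v^n$ by at most $C\varepsilon\varrho^{-2}$. Since $\tau\le C\varepsilon$, the Gronwall estimate for Euler's method bounds the path error on any run without an exchange by

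$$
C\varepsilon\varrho^{-2}e^{CT/\varrho}\le\tfrac12\sqrt\varepsilon .
$$

This is much smaller than $c\varrho$, so the exact path stays in the region throughout the run. Equation (14) transfers the conclusion to the actual particle, except with probability $e^{-q}\le e^{-1/\varepsilon}$. ∎

## IV. Discussion

Two choices of parameters show what the theorems provide.

For fixed $T$, take $\varepsilon=1/\log(1/h)$ and $q=\lceil T\log(1/h)\rceil$. The number of neighbors is then polylogarithmic, and

$$
\|\psi^n-\psi(t_n)\|\le C\,N^{-p/d}(\log N)^{p(4d+3)/d}.
$$

Up to the logarithm, this is the rate of a fixed-grid method of order $p$. In two dimensions with the classical Runge–Kutta method, it is $N^{-4}$. The second-order accuracy stated in Ref. [5], and proved for finite differences in Ref. [4], corresponds to $N^{-1}$.

In Theorem 2, take $T=1/\varepsilon=h^{-b}$ and $q=\lceil h^{-2b}\rceil$ with $0<b<1/6$. Then $N$ is comparable to $h^{-d-2b(4d+3)}$, and the error remains $O(h^p)$ while both $T$ and $1/\varepsilon$ grow as powers of $N$. The final computed state converges, modulo phase, to the lattice selected by the exact dynamics. Because Eq. (8) compares the two solutions at equal times, a discrepancy in time scale such as that reported in Refs. [5,6] cannot persist under refinement of this scheme.

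The results have the following limits.

- They are asymptotic, and no simulations are reported. The exponent $4d+3$ is a sufficient value that has not been optimized. We make no claim about efficiency at practical resolutions.
- The domain is periodic, the trap is time-independent, and the solution is smooth. A Thomas–Fermi initial profile must first be smoothed.
- The proof needs the background density, although its share of the mass tends to zero. For $\gamma>0$ it also needs the exchange step.
- Theorem 2 assumes convergence to a nondegenerate state and does not prove it.
- The implicit scheme of Ref. [4] has an exact discrete energy law and no restriction of the form $\tau=\lambda h^2$. We claim neither property here.

## V. Conclusion

We have constructed an explicit SPH scheme for the rotating GP equation whose particles move with the quantum fluid, and proved that it converges at arbitrarily high order through the creation of vortices. It recovers the wavefunction, the nondegenerate vortices, and the density, current and trajectories of the fluid. When the condensate relaxes to a nondegenerate lattice, the same accuracy holds over polynomially long times. This supplies, with a convergence proof, a dynamic higher-order model of the kind proposed in Ref. [5].
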